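\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[round,comma,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1:} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tA}{\hat{\theta}_{A}}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{On the Worst-Case Error and the Distribution of the Adaptive LASSO Estimator with Arbitrary Regressors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the uniform convergence rate of the adaptive LASSO estimator, including its constant, in every Gaussian linear regression model of full column rank. With $k$ regressors, unit error variance and tuning parameter $\mu_n$, the maximal root mean square of $k^{-1/2}\|X(\tA-\theta)\|$ differs from $n^{1/2}\mu_n$ by at most an absolute constant. No condition is placed on the sample size, the number of regressors, their correlation, or the tuning parameter, and the order of the remainder cannot be improved. The leading term was previously available for orthogonal regressors, and for a fixed number of regressors with a nonsingular limiting Gram matrix. We also give an explicit formula for the finite-sample distribution under an arbitrary design. For fixed $k$, a nonsingular limiting Gram matrix and consistent tuning, we find all limit distributions on the scale $n^{-1/2}$ along arbitrary parameter sequences.

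\textit{MSC 2020 subject classification}. Primary 62J07, 62F12, 62E15, 62C20.

\textit{Key words and phrases}. Adaptive LASSO, nonnegative garrote, correlated regressors, maximal risk, uniform convergence rate, finite-sample distribution, asymptotic distribution, products of linear forms.
\end{abstract}

\section{Introduction}

The adaptive LASSO of \cite{zou06} modifies the LASSO of \cite{tib96} by weighting the penalty with a preliminary estimator. Suitably tuned, it has the `oracle' property at every fixed parameter value. \cite{ps09} showed how little this says about its uniform behavior. For orthogonal regressors they computed the finite-sample distribution and all its limits under moving parameters, and they proved that the uniform convergence rate is $\max(n^{-1/2},\mu_n)$, where $\mu_n$ is the tuning parameter. Correlated regressors were examined there by simulation only. Confidence intervals were treated in \cite{ps10}, and a growing number of parameters in \cite{ps11}; the estimators in these papers coincide with the adaptive LASSO when the design is orthogonal.

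The closest work for correlated regressors is \cite{as23}. These authors keep the number $k$ of regressors fixed, assume that $X'X/n$ has a positive definite limit, and allow a separate tuning parameter for each component. They obtain the uniform rate, the limits on the corresponding scale, and the set formed by these limits. With a common tuning parameter and consistent tuning, all these limits are point masses. They also point out that no explicit finite-sample distribution is known outside the orthogonal case. \cite{rs25} develop a parallel theory for cointegrating regressions, again with fixed $k$. For growing $k$, upper bounds under eigenvalue conditions can be found in \cite{zz09}. That the maximal scaled risk of any sparse estimator diverges is shown in \cite{lp08}.

The main result of this paper, Theorem \ref{main}, needs no assumption on the design beyond the existence of the least-squares estimator. It gives the maximal root mean squared prediction error in finite samples as $k^{1/2}(n^{1/2}\mu_n+O(1))$, with an absolute constant in the remainder. The upper bound follows at once from a lemma of \cite{as23}. What is new is the lower bound. In the setting of the earlier papers the noise in the penalty weights is asymptotically negligible, so the worst case can be read off from a deterministic problem. This fails for general designs (Remark \ref{harmless}), and a parameter has to be found at which the bias survives the noise.

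We obtain such a parameter by maximizing a smoothed product of linear forms. The idea of maximizing a product of linear forms and then perturbing the maximizer comes from the study of plank problems; see \cite{ball01}, \cite{om21} and \cite{zhao22}. The critical points of the unsmoothed product are also central to the solution of the polarization problem by \cite{mo26}. We use none of the results of these papers.

We also extend the distribution theory of \cite{ps09} to correlated regressors. Theorem \ref{finite} gives the finite-sample distribution. Theorem \ref{limit} and Corollary \ref{limitcor} give all limits on the scale $n^{-1/2}$ under consistent tuning, and so identify the random fluctuation around the point masses of \cite{as23}.

Section \ref{model} fixes the notation. Section \ref{rate} is concerned with the maximal risk, Section \ref{distr} with distributions, and Section \ref{remarks} collects remarks. Section \ref{concl} concludes. All proofs are in the appendix.

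\section{The Adaptive LASSO Estimator}\label{model}

Let $Y=X\theta+u$, where the nonrandom $n\times k$ matrix $X$ has rank $k$ and $u\sim N(0,\sigma^2I_n)$. Write $\hat\theta_{LS}$ for the least-squares estimator. Given nonrandom $\lambda_1,\dots,\lambda_k\geq0$, the adaptive LASSO estimator $\tA$ is the unique minimizer over $t\in\R^k$ of
\begin{equation}\label{obj}
\|Y-Xt\|^2+2\sum_{j=1}^k\lambda_j|t_j|/|\hat\theta_{LS,j}|.
\end{equation}
Terms with $\lambda_j=0$ are omitted. If $\lambda_j>0$ and $\hat\theta_{LS,j}=0$, the $j$-th term is read as $0$ for $t_j=0$ and as $\infty$ otherwise. We speak of \emph{uniform tuning} if $\lambda_j=n\mu_n^2>0$ for all $j$; this is the estimator of \cite{ps09}. We put
\[
\Lambda=\sum_{j=1}^k\lambda_j,\qquad m=m_n=(\Lambda/k)^{1/2},
\]
so that $m=n^{1/2}\mu_n$ under uniform tuning. Bounded $m_n$ corresponds to conservative tuning and $m_n\to\infty$ to consistent tuning. The condition $\mu_n\to0$ will not be needed. Dividing $Y$ and $\theta$ by $\sigma$ and $\lambda_j$ by $\sigma^2$, we assume $\sigma=1$ from now on.

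\section{Theoretical Analysis}

\subsection{Maximal risk and uniform convergence rate}\label{rate}

We measure the error by
\[
\Delta(\theta)=k^{-1/2}\|X(\tA-\theta)\|,\qquad
R=\sup_{\theta\in\R^k}\left(E_\theta\,\Delta(\theta)^2\right)^{1/2}.
\]
Neither quantity depends on the units in which the regressors are measured. In the location model $\Delta(\theta)=n^{1/2}|\tA-\theta|$. For least squares, $R=1$.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that, for all $n\geq k\geq1$, every $n\times k$ matrix $X$ of rank $k$, and every uniform tuning,
\begin{equation}\label{risk}
\max(1,\,m-c)\;\leq\;R\;\leq\;m+1 .
\end{equation}
Moreover, there is a parameter $\theta^*\in\R^k$ with
\begin{equation}\label{erase}
m-c\;\leq\;k^{-1/2}\|X\theta^*\|\;\leq\;m
\qquad\text{and}\qquad
k^{-1}E_{\theta^*}\|X\tA\|^2\leq c^2 .
\end{equation}
For arbitrary $\lambda_1,\dots,\lambda_k\geq0$ the same statements hold with $m-c\log(2+m)$ in place of $m-c$.
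\end{theorem}

By (\ref{erase}), every design admits a signal of length about $k^{1/2}m$ that the estimator shrinks to the order of the noise. In particular, $R/m\to1$ as $m\to\infty$, uniformly over all designs of all dimensions. Hence no pattern of correlation among the regressors changes the leading term of the maximal risk. The next result expresses this in terms of probabilities.

\begin{corollary}\label{prob}
(i) Under uniform tuning we have, for every $t>0$,
\[
\inf_\theta P_\theta(\Delta(\theta)\leq m+t)\geq1-t^{-2},\qquad
\inf_\theta P_\theta(\Delta(\theta)\leq m-t)\leq4c^2t^{-2}.
\]
(ii) Let $k$, $X$ and $\lambda_1,\dots,\lambda_k$ depend on $n$ in any way, and let $a_n>0$. Then
\[
\lim_{M\to\infty}\sup_n\sup_\theta P_\theta(a_n\Delta(\theta)>M)=0
\]
if and only if $a_n(1+m_n)$ is bounded. If $m_n\to\infty$, then $\inf_\theta P_\theta(\Delta(\theta)\leq d\,m_n)$ tends to $1$ for $d>1$ and to $0$ for $d<1$.
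\end{corollary}

For $k=1$, part (ii) gives Theorem 2 of \cite{ps09} and its sharpness. If the eigenvalues of $X'X/n$ stay away from $0$ and $\infty$, it shows that under uniform tuning the exact uniform rate of $\|\tA-\theta\|$ is $k^{1/2}\max(n^{-1/2},\mu_n)$, however fast $k$ grows. Part (i) shows that the smallest $\rho$ for which $\{\theta:\Delta(\theta)\leq\rho\}$ is a confidence set of a given level is $m+O(1)$, with a constant that depends on the level alone.

A remainder of order one in (\ref{risk}) is unavoidable. For $m\to0$ this is clear from $R\geq1$. For $m\to\infty$ it is seen already in the orthogonal case.

\begin{proposition}\label{orth}
If $X'X$ is diagonal and the tuning is uniform, then $R$ depends only on $m$, and $R=m-(2/\pi)^{1/2}+o(1)$ as $m\to\infty$.
\end{proposition}

\subsection{The distribution under correlated regressors}\label{distr}

\subsubsection{Finite-sample distributions}

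Although $\tA$ has no closed form, both $\hat\theta_{LS}$ and $\tA$ are explicit functions of their difference $x=\hat\theta_{LS}-\tA$ once the signs $e_j=\sign(\hat\theta_{LS,j}\hat\theta_{A,j})$ are known. Let $G=X'X$. For $e\in\{-1,0,1\}^k$ and $J=J(e)=\{j:e_j\neq0\}$ define
\begin{gather*}
M_e=\{x\in\R^k:\ |x_j(Gx)_j|\leq\lambda_j\text{ for }j\notin J,\quad x_j(Gx)_j<e_j\lambda_j\text{ for }j\in J\},\\
w_e(x)_j=x_j\quad(j\notin J),\qquad w_e(x)_j=e_j\lambda_j/(Gx)_j\quad(j\in J).
\end{gather*}
Let $f_\theta$ be the density of $N(\theta,G^{-1})$. Empty determinants and products equal one.

\begin{theorem}\label{finite}
Suppose that all $\lambda_j$ are positive. For every Borel set $H\subseteq\R^k$,
\[
P_\theta(\tA\in H)=\sum_{e}\det(G_{JJ})\int_{M_e}\boldsymbol{1}(w_e(x)-x\in H)\,f_\theta(w_e(x))\prod_{j\in J}\frac{\lambda_j}{(Gx)_j^2}\,dx .
\]
The probability of selecting a given set $J$ of regressors is obtained by taking $H=\R^k$ and summing only over those $e$ with $J(e)=J$.
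\end{theorem}

Optimality conditions have been used to derive the distribution of the ordinary LASSO, whose weights are nonrandom, by \cite{zhou14} and \cite{es20}. Each $M_e$ lies in the set $\{x:x_j(Gx)_j\leq\lambda_j\text{ for all }j\}$ introduced by \cite{as23}.

\subsubsection{Asymptotic distributions}\label{asy}

In this subsection $k$ is fixed, $\Omega_n=X'X/n$ converges to a positive definite matrix $\Omega$, and the tuning is uniform with $m_n=n^{1/2}\mu_n\to\infty$. The true parameter $\theta_n$ is arbitrary.

Let $\bar\theta_n$ be the value that $\tA$ takes for the noiseless data $Y=X\theta_n$. Put
\[
\eta_n=n^{1/2}\Omega_n(\theta_n-\bar\theta_n),\qquad
w_{n,j}=n^{1/2}\mu_n^2/|\theta_{n,j}|\in(0,\infty],
\]
\[
\alpha_{n,j}=n^{1/2}|\bar\theta_{n,j}|,\qquad
\beta_{n,j}=w_{n,j}-|\eta_{n,j}|,\qquad
\gamma_{n,j}=w_{n,j}+|\eta_{n,j}| .
\]
The optimality conditions for $\bar\theta_n$ say that $|\eta_{n,j}|\leq w_{n,j}$, and that $\eta_{n,j}=w_{n,j}\sign(\bar\theta_{n,j})$ if $\bar\theta_{n,j}\neq0$. Hence $\beta_{n,j}\geq0$, and $\beta_{n,j}=0$ whenever $\alpha_{n,j}>0$. We write $t_\pm=\max(\pm t,0)$ and use $0\cdot\infty=0$.

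\begin{theorem}\label{limit}
Suppose that, for every $j$, $\theta_{n,j}/\mu_n\to\zeta_j\in[-\infty,\infty]$, that
$(\alpha_{n,j},\beta_{n,j},\gamma_{n,j})\to(\alpha_j,\beta_j,\gamma_j)\in[0,\infty]^3$,
and that $s_j\eta_{n,j}\geq0$ for all $n$ with a fixed $s_j\in\{-1,1\}$. Let $D$ be diagonal with $D_{jj}=s_j\sign(\zeta_j)/\zeta_j^2$ if $0<|\zeta_j|<\infty$ and $D_{jj}=0$ otherwise. Then $n^{1/2}(\tA-\bar\theta_n)$ converges in distribution to the unique minimizer over $v\in\R^k$ of
\begin{equation}\label{V}
\tfrac12v'\Omega v-v'(\Omega+D)Z+\sum_{j=1}^k\left\{\beta_j(s_jv_j)_++\gamma_j(s_jv_j+\alpha_j)_-\right\},
\end{equation}
where $Z\sim N(0,\Omega^{-1})$.
\end{theorem}

Every subsequence has a further subsequence along which the hypotheses hold. The theorem therefore lists all accumulation points, and it shows that $n^{1/2}(\tA-\bar\theta_n)$ is stochastically bounded for every sequence $\theta_n$. The matrix $D$ is the contribution of the noise in the weights. In the location model, for instance, the limit is $(1+\zeta^{-2})Z$ if $1<|\zeta|<\infty$, and it is $2(Z+r)_+-2r_+$ if $n^{1/2}(\theta_n-\mu_n)\to r\in\R$.

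Centering at $\theta_n$ gives the counterpart of Theorem 5 of \cite{ps09} for correlated regressors.

\begin{corollary}\label{limitcor}
Let $d_n=\max_j\min(n^{1/2}|\theta_{n,j}|,\,n^{1/2}\mu_n^2/|\theta_{n,j}|)$.
\begin{enumerate}
\item The sequence $n^{1/2}(\tA-\theta_n)$ is stochastically bounded if and only if $d_n$ is bounded. If $d_n\to\infty$, there is a $K$ such that $d_n/K\leq n^{1/2}\|\tA-\theta_n\|\leq Kd_n$ with probability tending to one.
\item Suppose that $\{1,\dots,k\}=I\cup J$, where $n^{1/2}\theta_{n,j}\to\nu_j\in\R$ for $j\in I$ and $n^{1/2}\mu_n^2/\theta_{n,j}\to r_j\in\R$ for $j\in J$. Then $n^{1/2}(\tA-\theta_n)$ converges in distribution to a vector $U$ with
\[
U_I=-\nu_I,\qquad U_J\sim N\!\left(\Omega_{JJ}^{-1}(\Omega_{JI}\nu_I-r_J),\ \Omega_{JJ}^{-1}\right),
\]
where $\Omega_{JJ}^{-1}$ is the inverse of the submatrix $\Omega_{JJ}$.
\end{enumerate}
\end{corollary}

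If $d_n$ is bounded, part 2 applies along subsequences, so no other limits occur.

\subsection{Some remarks}\label{remarks}

\begin{remark}\label{harmless}\normalfont
A parameter that is least favorable for noiseless data can be harmless for noisy data. Take $k=2$ and uniform tuning, let $(X'X)^{-1}$ have unit diagonal and off-diagonal entry $\rho$, and let $\theta=m(1+\rho)^{1/2}(1,1)'$. Then $\theta_j(X'X\theta)_j=m^2$ for $j=1,2$. For $Y=X\theta$ this gives $\tA=0$ and $\Delta(\theta)=m$, the largest value possible without noise. Nevertheless $\limsup_{\rho\downarrow-1}E_\theta\Delta(\theta)^2\leq1$ for every fixed $m$, as verified in the appendix.
\end{remark}

\begin{remark}\normalfont
The nonnegative garrote of \cite{brei95} minimizes (\ref{obj}) subject to $t_j\hat\theta_{LS,j}\geq0$ for all $j$. For correlated regressors it can differ from $\tA$. The proof of Theorem \ref{main} uses only the inequalities (\ref{vi}) below, which come from comparing the estimator with $0$ and with $\hat\theta_{LS}$. Both points satisfy the constraints, so Theorem \ref{main} and Corollary \ref{prob} hold for the garrote as well.
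\end{remark}

\begin{remark}\normalfont
Suppose the errors are merely independent with mean zero, variance one and $E|u_i|^{10}\leq K$. Under uniform tuning, Theorem \ref{main} remains true apart from the bound $R\geq1$, with $c$ depending only on $K$. Indeed, Rosenthal's inequality bounds the tails of the variables $Z_j$ in the proof by a multiple of $t^{-10}$, and this keeps the last integral in (\ref{tailint}) finite.
\end{remark}

\section{Conclusion}\label{concl}

The uniform rate that \cite{ps09} found for orthogonal regressors holds, in prediction error and with the same leading constant, for every design of full column rank. For uniform tuning the remainder is of the smallest possible order. Their finite-sample distribution and their limits on the scale $n^{-1/2}$ also have explicit counterparts for correlated regressors.

Two questions about the remainder are left open. The value of $c$ that our proof yields is far too large for numerical use, and Proposition \ref{orth} shows only that $c\geq(2/\pi)^{1/2}$ is necessary. We also do not know whether the factor $\log(2+m)$ is needed when the tuning parameters are unequal.

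\appendix
\section{Appendix}

\subsection{Proofs for Section \ref{rate}}

Let $G=X'X$, $W=G^{1/2}\hat\theta_{LS}$ and $B=G^{1/2}\tA$. Then $W=G^{1/2}\theta+Z$ with $Z\sim N(0,I_k)$, and $\|X(\tA-\theta)\|=\|B-G^{1/2}\theta\|$. Let $v_j$ be the $j$-th column of $G^{-1/2}$, normalized to length one. \emph{In this subsection, $y_j$ denotes $\langle v_j,y\rangle$ for a vector $y\in\R^k$.} In particular, each $Z_j$ is standard normal. The vector $B$ minimizes
\[
\tfrac12\|W-b\|^2+\pen(b),\qquad \pen(b)=\sum_j\lambda_j|b_j|/|W_j| .
\]
By convexity, $\langle W-B,b-B\rangle\leq\pen(b)-\pen(B)$ for all $b$. The choices $b=W$ and $b=0$ give
\begin{equation}\label{vi}
\|W-B\|^2\leq\Lambda,\qquad \|B\|^2+\pen(B)\leq\langle W,B\rangle .
\end{equation}
The first inequality is also a consequence of Lemma 1 in \cite{as23}. It implies
\begin{equation}\label{upper}
\Delta(\theta)\leq m+k^{-1/2}\|Z\| .
\end{equation}

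We now construct the unfavorable parameter, assuming $\Lambda>0$. Let $a>0$ and $\kappa\in\{1,3/2\}$, to be chosen later, and let $A\geq a$ be a random variable with $\Pr(A>x)=(a/x)^\kappa$ for $x\geq a$. With $\mathrm{i}=\sqrt{-1}$, define
\[
\ell(t)=E\log|t+\mathrm{i}A|,\qquad
\omega(t)=E\frac{A^2}{t^2+A^2},\qquad
L(y)=\sum_j\lambda_j\ell(y_j).
\]
Then $\ell'(t)=E[t/(t^2+A^2)]$ and $t\ell'(t)=1-\omega(t)$. For $t>0$ we have
\begin{equation}\label{omega}
\omega(t)\leq4(a/t)^\kappa,\qquad \frac{\omega(t)}{1-\omega(t)}\geq\frac12(a/t)^\kappa .
\end{equation}
The first bound follows from $\omega(t)\leq E\min(1,A^2/t^2)\leq t^{-2}\int_0^t2x(a/x)^\kappa dx$. The second follows from $\omega(t)\geq\Pr(A>t)/2$ if $t\geq a$, and from $\omega(t)\geq a^2/(t^2+a^2)$ if $t<a$.

Since $\ell$ is continuous and grows logarithmically, $L(y)-\|y\|^2/2$ has a global maximizer $\vt$. We shall take $\theta^*=G^{-1/2}\vt$. The first-order condition gives
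\begin{equation}\label{foc}
\vt=\sum_j\lambda_j\ell'(\vt_j)v_j,\qquad
\|\vt\|^2=\Lambda-\sum_j\lambda_j\omega(\vt_j)\leq\Lambda .
\end{equation}
For $0<r\leq1$ we have $\ell(t)\leq\ell(rt)-\log r$. Comparing $\vt$ with $ry$ therefore yields
\begin{equation}\label{global}
L(y)-L(\vt)\leq\tfrac12\left(r^2\|y\|^2-\|\vt\|^2\right)-\Lambda\log r
\qquad(y\in\R^k,\ 0<r\leq1).
\end{equation}
We apply (\ref{global}) to two random perturbations of $\vt$, each independent of $A$. Both arguments use Poisson's formula for the half-plane: if $C$ is standard Cauchy, then
\begin{equation}\label{poisson}
E\log|t+sC+\mathrm{i}x|=\log|t+\mathrm{i}(x+s)|\qquad(t\in\R,\ x>0,\ s\geq0).
\end{equation}
For $S\subseteq\{1,\dots,k\}$ write $\Lambda_S=\sum_{j\in S}\lambda_j$. The first lemma says that few of the $\vt_j$ are small.

\begin{lemma}\label{small}
If $s\geq a$ and $|\vt_j|\leq s$ for all $j\in S$, then $\Lambda_S\leq10\,s\,(|S|\Lambda)^{1/2}$.
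\end{lemma}

\begin{proof}
Let $S\neq\emptyset$. Let $N$ be a standard Gaussian vector in the $|S|$-dimensional space spanned by $\{v_j:j\in S\}$, let $g_0$ be an independent standard normal variable, and put $\xi=sN/|g_0|$. Each $\xi_j$ is Cauchy with some scale $s_j\geq0$, and $s_j=s$ for $j\in S$. By (\ref{poisson}),
\[
EL(\vt+\xi)-L(\vt)=\frac12\sum_j\lambda_jE\log\frac{\vt_j^2+(A+s_j)^2}{\vt_j^2+A^2}.
\]
Every ratio is at least one. For $j\in S$ it is at least two on the event $\{A\leq2s\}$, which has probability at least $1/2$. The right-hand side is thus at least $\Lambda_S(\log2)/4$.

For an upper bound put $\delta_0=s(|S|/\Lambda)^{1/2}$ and $\delta=\delta_0/|g_0|$. We have $E(\|\vt+\xi\|^2\mid g_0)=\|\vt\|^2+\Lambda\delta^2$. Using (\ref{global}) with $r=\min(1,1/\delta)$, and bounding the density of $|g_0|$ by $(2/\pi)^{1/2}$, we get
\begin{align*}
EL(\vt+\xi)-L(\vt)&\leq\Lambda\,E\left\{\tfrac12\min(\delta^2,1)+(\log\delta)_+\right\}\\
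&\leq\Lambda\delta_0(2/\pi)^{1/2}\int_0^\infty\left\{\tfrac12\min(x^{-2},1)+(\log x)_-\right\}dx .
\end{align*}
The integral equals $2$, and $8(2/\pi)^{1/2}/\log2<10$.
\end{proof}

The second perturbation is one-sided. Let $T=\tau^2$, where $\tau$ has density $(2/\pi)(1+x^2)^{-2}$ on $\R$. Then $ET=1$, and the density of $T$ is $(2/\pi)t^{-1/2}(1+t)^{-2}\leq(2/\pi)t^{-5/2}$.

\begin{lemma}\label{glemma}
For $z\in\mathbb{C}\setminus(0,\infty)$, the function $g(z)=E\log|1-Tz|$ satisfies $g(z)\geq-1/3$ and $g(z)\geq-(\re z)_+$.
\end{lemma}

\begin{proof}
For $q,s>0$, formula (\ref{poisson}) gives
\[
\int_{\R}\frac{\log(1+q^2x^2)}{s^2+x^2}\,dx=\frac{2\pi}{s}\log(1+qs).
\]
Differentiating in $s$ at $s=1$ we find
\[
E\log(1+Tq^2)=2\log(1+q)-2q/(1+q),
\]
and this extends analytically to $\re q>0$. The case $z=0$ being trivial, write $-z=q^2$ with $q=x+\mathrm{i}y$ and $x>0$, and put $Q=(1+x)^2+y^2$. Then $\re z=y^2-x^2$ and
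\[
g(z)=\log Q-2+2(1+x)/Q\;\geq\;\log Q-2+2/Q\;\geq\;\log2-1>-1/3 .
\]
If $\re z\leq0$, then $|1-Tz|\geq1$ and so $g(z)\geq0$. In particular, $g(z)+\re z\geq0$ when $y^2=x^2$. For fixed $x$, the derivative of $g(z)+\re z$ with respect to $y^2$ is
\[
1+1/Q-2(1+x)/Q^2\geq1-1/Q\geq0,
\]
because $Q\geq1+x$. Hence $g(z)+\re z\geq0$ whenever $y^2\geq x^2$.
\end{proof}

The next lemma says that the representation of $\vt$ in (\ref{foc}) does not depend much on any set of terms of small total weight. For $b\in\R^k$ put $F_j(b)=\lambda_j(\ell'(\vt_j)b_j)_+$.

\begin{lemma}\label{delete}
For every $S\subseteq\{1,\dots,k\}$ and every $b\in\R^k$,
\[
\langle\vt,b\rangle\leq\sum_{j\notin S}F_j(b)+4\,(\Lambda_S/\Lambda)^{1/3}\Lambda^{1/2}\|b\| .
\]
\end{lemma}

\begin{proof}
Put $p=\Lambda_S/\Lambda$. If $p=0$ or $b=0$, the claim follows from (\ref{foc}). Otherwise let $\rho=p^{2/3}/4$ and $h=\rho\Lambda^{1/2}/\|b\|$. Put $d=hTb$ and $\delta=\|d\|/\Lambda^{1/2}=\rho T$. By (\ref{global}) with $r=\min(1,1/\delta)$,
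\[
L(\vt-d)-L(\vt)+\langle\vt,d\rangle\leq(1-r^2)\langle\vt,d\rangle+\tfrac12r^2\|d\|^2-\Lambda\log r .
\]
For $\delta\leq1$ the right-hand side is $\Lambda\delta^2/2$. For $\delta>1$ it is at most $\Lambda(\delta+\frac12+\log\delta)\leq2\Lambda\delta$, since $\|\vt\|\leq\Lambda^{1/2}$. Its expectation is therefore at most
\[
\frac{2\Lambda}{\pi}\left\{\frac{\rho^2}{2}\int_0^{1/\rho}t^{-1/2}dt+2\rho\int_{1/\rho}^\infty t^{-3/2}dt\right\}
=\frac{10}{\pi}\Lambda\rho^{3/2}\leq4\Lambda\rho^{3/2}.
\]
Let $z_j=b_j/(\vt_j+\mathrm{i}A)$, which is either zero or not real. Then
\[
L(\vt)-EL(\vt-d)=-\sum_j\lambda_jE\,g(hz_j).
\]
The sign of $\re z_j=b_j\vt_j/(\vt_j^2+A^2)$ does not depend on $A$, so $\lambda_jE(\re z_j)_+=F_j(b)$. Apply the first bound of Lemma \ref{glemma} for $j\in S$ and the second for $j\notin S$. Since $ET=1$, we obtain
\[
h\langle\vt,b\rangle\leq h\sum_{j\notin S}F_j(b)+\frac{\Lambda p}{3}+4\Lambda\rho^{3/2}.
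\]
Now divide by $h$ and note that $p/(3\rho)+4\rho^{1/2}=(10/3)p^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bound $R\leq m+1$ follows from (\ref{upper}). The bound $R\geq1$ holds because the minimax risk for the mean of $N(\cdot,I_k)$ under squared Euclidean loss is $k$ \citep[Chapter 5]{lc98}. The remaining bound in (\ref{risk}) follows from (\ref{erase}) and the triangle inequality, after enlarging $c$. So we prove (\ref{erase}).

If $m<10$, take $\theta^*=0$; then $\|B\|\leq\|Z\|$ by (\ref{vi}), and any $c\geq15$ will do. Let $m\geq10$, and choose
\[
(\kappa,a)=(3/2,\ m^{1/3})\ \text{ for uniform tuning},\qquad
(\kappa,a)=\left(1,\ (24\log m)^{1/2}\right)\ \text{ otherwise}.
\]
In both cases $1\leq a\leq m$. Take $\theta^*=G^{-1/2}\vt$, so that $W=\vt+Z$, $\|X\theta^*\|=\|\vt\|$ and $\|X\tA\|=\|B\|$.

\emph{Step 1: the length of $\vt$.} By (\ref{foc}), $\|\vt\|\leq\Lambda^{1/2}=k^{1/2}m$, and
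\begin{equation}\label{length}
k^{-1/2}\|\vt\|\geq\frac{\|\vt\|^2}{km}=m-\frac1{km}\sum_j\lambda_j\omega(\vt_j).
\end{equation}
Let $N\geq0$ be the integer with $m\leq2^Na<2m$. Put $I_0=\{j:|\vt_j|\leq a\}$ and $I_l=\{j:2^{l-1}a<|\vt_j|\leq2^la\}$ for $1\leq l\leq N$. By (\ref{omega}) and $\omega\leq1$,
\begin{equation}\label{dyadic}
\sum_j\lambda_j\omega(\vt_j)\leq12\sum_{l=0}^N2^{-l\kappa}\Lambda_{I_l}+4(a/m)^\kappa\Lambda ,
\end{equation}
and Lemma \ref{small} gives $\Lambda_{I_l}\leq10\cdot2^la(|I_l|\Lambda)^{1/2}$.

Under uniform tuning $|I_l|\Lambda=k\Lambda_{I_l}$, so that $\Lambda_{I_l}\leq100\cdot4^la^2k$. The right-hand side of (\ref{dyadic}) is then at most
\[
1200\,ka^2\sum_{l=0}^N2^{l/2}+4km\leq c_1km
\]
with an absolute constant $c_1$, because $a^22^{N/2}\leq(2a^3m)^{1/2}=2^{1/2}m$. In the other case we use $\sum_l|I_l|\leq k$ and the Cauchy--Schwarz inequality. Since $N\leq1+\log_2m$, this bounds (\ref{dyadic}) by
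\[
120\,a\,((N+1)k\Lambda)^{1/2}+4akm\leq c_2km\log m
\]
with an absolute constant $c_2$. Together with (\ref{length}), this proves the assertions about $\|X\theta^*\|$.

\emph{Step 2: the length of $B$.} For $0<x<1$ define the random set
\[
S(x)=\{j:(1-x)\,|\ell'(\vt_j)W_j|>1\}.
\]
The set of $x$ with $j\notin S(x)$ has length $\min(1,1/|\ell'(\vt_j)W_j|)$. Hence
\[
\int_0^1\sum_{j\notin S(x)}F_j(B)\,dx\leq\pen(B).
\]
Lemma \ref{delete} holds for all $S$ and $b$ simultaneously. We apply it with $S=S(x)$ and $b=B$, and integrate over $x$. By (\ref{vi}), $\|B\|^2\leq\langle Z,B\rangle+\langle\vt,B\rangle-\pen(B)$, and we conclude that
\[
\|B\|\leq\|Z\|+4\Lambda^{1/2}\int_0^1(\Lambda_{S(x)}/\Lambda)^{1/3}dx .
\]
The inequalities of Minkowski and Jensen now give
\begin{equation}\label{Bbound}
\left(k^{-1}E\|B\|^2\right)^{1/2}\leq1+4m\int_0^1\max_j\Pr(j\in S(x))^{1/3}dx .
\end{equation}
Suppose $j\in S(x)$. Then $t=|\vt_j|>0$, because $\ell'(0)=0$. Using $|\ell'(\vt_j)|=(1-\omega(t))/t$ and (\ref{omega}), we get
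\begin{align*}
|Z_j|\geq|W_j|-t&>\frac{t}{(1-x)(1-\omega(t))}-t\\
&\geq tx+\frac{t\,\omega(t)}{1-\omega(t)}\geq tx+\tfrac12a^\kappa t^{1-\kappa}.
\end{align*}
Recall that $\Pr(|Z_j|>z)\leq e^{-z^2/2}$ for $z\geq0$. For $\kappa=3/2$, the inequality between the arithmetic and geometric means bounds the last expression from below by $3(xa^3/16)^{1/3}\geq ax^{1/3}$. The integral in (\ref{Bbound}) is then at most
\begin{equation}\label{tailint}
\int_0^\infty e^{-a^2x^{2/3}/6}dx=\frac{3}{a^3}\int_0^\infty z^2e^{-z^2/6}dz\leq\frac{20}{m}.
\end{equation}
For $\kappa=1$ we have $|Z_j|>a/2$, and the integral is at most $e^{-a^2/24}=1/m$. In both cases the right-hand side of (\ref{Bbound}) is at most $81$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{prob}]
The first bound in (i) follows from (\ref{upper}) and Markov's inequality. At $\theta^*$ we have $m-\Delta(\theta^*)\leq c+k^{-1/2}\|B\|$, and the right-hand side has second moment at most $4c^2$. This gives the second bound. The same argument with the logarithmic remainder proves the last claim of (ii).

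Boundedness of $a_n(1+m_n)$ is sufficient in (ii) by (\ref{upper}). Theorem \ref{main} shows that $R\geq c_0(1+m)$ for an absolute constant $c_0>0$, and (\ref{upper}) gives $E_\theta\Delta(\theta)^4\leq16(1+m)^4$. By the Paley--Zygmund inequality there is an absolute constant $\delta>0$ with $\sup_\theta P_\theta(\Delta(\theta)>\delta(1+m))\geq\delta$. This proves necessity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orth}]
The $v_j$ are orthonormal, so the problem splits into $k$ copies of the scalar problem $W=\theta+Z$. There $W-B=\psi(W)$, where $\psi(w)=w$ for $|w|\leq m$ and $\psi(w)=m^2/w$ otherwise. Since $|\psi'|\leq1$, integration by parts gives $|EZ\psi(W)|\leq1$. By symmetry in $\theta$,
\[
R^2=m^2-2m\inf_{\theta\geq0}EH_m(\theta+Z)+O(1),\qquad H_m(w)=\frac{m^2-\psi(w)^2}{2m}.
\]
We have $\frac14\min(m,||w|-m|)\leq H_m(w)\leq||w|-m|$. Also $H_m(m+y)\to|y|$ locally uniformly in $y$. Hence, if $\theta_m\geq0$ and $\theta_m-m\to r\in[-\infty,\infty]$ along a sequence $m\to\infty$, then $H_m(\theta_m+Z)\to|r+Z|$. Since $E|r+Z|\geq E|Z|$, Fatou's lemma shows that the lower limit of the infimum is at least $E|Z|=(2/\pi)^{1/2}$. The choice $\theta=m$ shows that the infimum is at most $E|Z|$.
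\end{proof}

\begin{proof}[Details for Remark \ref{harmless}]
After an orthogonal transformation, $v_1$ and $v_2$ are $(\pm\cos\varepsilon,\sin\varepsilon)'$ with $2\sin^2\varepsilon=1+\rho$, and $W=(0,2^{1/2}m)'+Z$. Denote Cartesian coordinates by superscripts. As $\varepsilon\to0$, almost surely $\pen(b)\to2m^2|b^{(1)}|/|Z^{(1)}|$ for all $b$. By strong convexity, $B$ converges to the minimizer of the limiting problem. That minimizer satisfies $|B^{(1)}|\leq|Z^{(1)}|$ and $B^{(2)}=W^{(2)}$, so $\lim\Delta(\theta)^2\leq\|Z\|^2/2$. Dominated convergence applies by (\ref{upper}).
\end{proof}

\subsection{Proofs for Section \ref{distr}}

Subscripts now denote ordinary coordinates again.

\begin{proof}[Proof of Theorem \ref{finite}]
Almost surely $w=\hat\theta_{LS}$ has no zero coordinate. For such $w$, a vector $b$ equals $\tA$ if and only if $x=w-b$ satisfies
\begin{equation}\label{kkt}
(Gx)_j=\lambda_j\sign(b_j)/|w_j|\ \text{ if }b_j\neq0,\qquad
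|(Gx)_j|\leq\lambda_j/|w_j|\ \text{ if }b_j=0 .
\end{equation}
Let $\mathcal W_e$ be the set of those $w$ for which $\sign(w_jb_j)=e_j$ for all $j$. Let $M_e^0$ consist of those $x\in M_e$ with $x_j\neq0$ for $j\notin J$ and $(Gx)_j\neq0$ for $j\in J$. It differs from $M_e$ by a null set.

If $w\in\mathcal W_e$, then (\ref{kkt}) gives $w=w_e(x)$. It also gives $|x_j(Gx)_j|\leq\lambda_j$ for $j\notin J$, and
\[
e_j\lambda_j-x_j(Gx)_j=b_j(Gx)_j>0\qquad\text{for }j\in J .
\]
Thus $x\in M_e^0$. Conversely, let $x\in M_e^0$, $w=w_e(x)$ and $b=w-x$. For $j\notin J$ we have $b_j=0$ and the inequality in (\ref{kkt}). For $j\in J$ the last display holds and $|(Gx)_j|=\lambda_j/|w_j|$. This gives the equality in (\ref{kkt}) as well as $\sign(w_jb_j)=e_j$. Since the minimizer is unique, $w_e$ is a bijection from $M_e^0$ onto $\mathcal W_e$.

The $j$-th row of the Jacobian matrix of $w_e$ is the $j$-th unit vector for $j\notin J$. For $j\in J$ it is $-e_j\lambda_j(Gx)_j^{-2}$ times the $j$-th row of $G$. The determinant therefore has absolute value $\det(G_{JJ})\prod_{j\in J}\lambda_j(Gx)_j^{-2}$. Changing variables in the integral of $f_\theta$ over $\mathcal W_e\cap\{\tA\in H\}$ and summing over $e$ proves the theorem.
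\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
As in \cite{kf00}, we pass to the limit in a rescaled objective function. Since the limit may take the value $\infty$, we do so through a fixed-point equation.

Realize $Z_n=n^{1/2}(\hat\theta_{LS}-\theta_n)$ as $\Omega_n^{-1/2}N$ with a single $N\sim N(0,I_k)$, so that $Z_n\to Z=\Omega^{-1/2}N$. Fix an outcome for which no coordinate of $\hat\theta_{LS}$ vanishes for any $n$. Put $\nu_n=n^{1/2}\theta_n$ and
\[
\hat w_{n,j}=m_n^2/|\nu_{n,j}+Z_{n,j}|,\quad
\hat\beta_{n,j}=\hat w_{n,j}-|\eta_{n,j}|,\quad
\hat\gamma_{n,j}=\hat w_{n,j}+|\eta_{n,j}| .
\]
Note that $n^{1/2}\bar\theta_{n,j}=s_j\alpha_{n,j}$ and $\eta_{n,j}=s_j|\eta_{n,j}|$. Substituting $t=\bar\theta_n+n^{-1/2}v$ in (\ref{obj}) shows that $U_n=n^{1/2}(\tA-\bar\theta_n)$ minimizes
\[
\tfrac12(v-Z_n)'\Omega_n(v-Z_n)+\sum_j\left\{\hat w_{n,j}|\alpha_{n,j}+s_jv_j|-|\eta_{n,j}|s_jv_j\right\}.
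\]
As a function of $s_jv_j$, the $j$-th summand is convex, with slope $-\hat\gamma_{n,j}$ to the left of $-\alpha_{n,j}$ and slope $\hat\beta_{n,j}$ to the right.

Choose $h>0$ and $q<1$ with $\|I_k-h\Omega_n\|\leq q$ for all $n$. The first-order conditions are equivalent to $U_n=\Psi_n(U_n)$, where
\[
s_j\Psi_{n,j}(v)=\min\left\{\max(y_{n,j}-h\hat\beta_{n,j},\,-\alpha_{n,j}),\ y_{n,j}+h\hat\gamma_{n,j}\right\}
\]
and $y_{n,j}=s_j(v-h\Omega_n(v-Z_n))_j$. Each $\Psi_n$ has Lipschitz constant at most $q$.

The function (\ref{V}) is lower semicontinuous, strongly convex and finite at $0$, so it has a unique minimizer $U$. Put $y_j=s_j(v-h\Omega(v-Z))_j$ and $\chi_j=s_jD_{jj}Z_j$. Since $\beta_j=0$ whenever $\alpha_j>0$, we have in the same way $U=\Psi(U)$ for the finite-valued map
\[
s_j\Psi_j(v)=\min\left\{\max(y_j+h\chi_j-h\beta_j,\,-\alpha_j),\ y_j+h\chi_j+h\gamma_j\right\}.
\]
Therefore $\|U_n-U\|\leq\|\Psi_n(U)-\Psi(U)\|/(1-q)$, and it suffices to show that $\Psi_n\to\Psi$ pointwise.

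Suppose $\zeta_j=0$. Then $w_{n,j}/m_n$ and $\hat w_{n,j}/m_n$ tend to infinity, while $\|\eta_n\|=O(m_n)$ by (\ref{vi}) applied to the noiseless data. Hence $\hat\beta_{n,j}$ and $\hat\gamma_{n,j}$ tend to infinity, $\beta_j=\gamma_j=\infty$, and $\alpha_{n,j}=0$ eventually. So $\Psi_{n,j}(v)\to0=\Psi_j(v)$.

Suppose $\zeta_j\neq0$. Then $|\nu_{n,j}|\to\infty$, and for large $n$
\[
\hat w_{n,j}-w_{n,j}=-\frac{m_n^2\sign(\nu_{n,j})Z_{n,j}}{|\nu_{n,j}|\,|\nu_{n,j}+Z_{n,j}|}\longrightarrow-\chi_j .
\]
Hence $\hat\beta_{n,j}\to\beta_j-\chi_j$ and $\hat\gamma_{n,j}\to\gamma_j-\chi_j$. If $|\zeta_j|=\infty$, then $\chi_j=0$. If $|\zeta_j|<\infty$, then $w_{n,j}\to\infty$ and so $\gamma_j=\infty$. In either case $\gamma_j-\chi_j=\gamma_j+\chi_j$, and $\Psi_{n,j}(v)\to\Psi_j(v)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{limitcor}]
Let $x_n=n^{1/2}(\theta_n-\bar\theta_n)$, so that $\eta_n=\Omega_nx_n$ and $n^{1/2}(\tA-\theta_n)=U_n-x_n$. For each $j$, either $\bar\theta_{n,j}=0$ and $|\nu_{n,j}|=|x_{n,j}|$, or $w_{n,j}=|\eta_{n,j}|$. Thus $d_n\leq\max(\|x_n\|,\|\eta_n\|)$. Conversely, $x_{n,j}\eta_{n,j}\leq|\nu_{n,j}||\eta_{n,j}|$ because $\bar\theta_{n,j}\eta_{n,j}\geq0$, and $x_{n,j}\eta_{n,j}\leq w_{n,j}|x_{n,j}|$. Summing over $j$ gives
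\[
x_n'\Omega_nx_n\leq d_nk^{1/2}(\|x_n\|+\|\eta_n\|).
\]
Hence $\|x_n\|$ lies between two positive constant multiples of $d_n$. As $U_n$ is stochastically bounded, part 1 follows.

For part 2 we may pass to a subsequence that satisfies the hypotheses of Theorem \ref{limit}. The sequence $x_n$ is bounded. For $j\in I$ we have $\zeta_j=0$. By the preceding proof, $\bar\theta_{n,j}=0$ eventually, $x_{n,j}\to\nu_j$, and the $j$-th coordinate of the minimizer of (\ref{V}) is zero. For $j\in J$ we have $|\zeta_j|=\infty$ and $|\nu_{n,j}|\to\infty$. So $\alpha_j=\infty$ and $\beta_j=0$, and $\bar\theta_{n,j}$ eventually has the sign of $\theta_{n,j}$, which gives $\eta_{n,j}\to r_j$. Consequently
\[
x_{n,J}\to\Omega_{JJ}^{-1}(r_J-\Omega_{JI}\nu_I).
\]
Finally $D=0$, so the $J$-part of the minimizer of (\ref{V}) is $\Omega_{JJ}^{-1}(\Omega Z)_J$, which is distributed as $N(0,\Omega_{JJ}^{-1})$.
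\end{proof}

\end{document}
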